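\documentclass[a4paper,10pt]{article}
\title{Operads and cofree Hopf algebras of renormalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,theorem}
\theoremheaderfont{\normalfont\bfseries}
\theorembodyfont{\normalfont\itshape}
\theoremstyle{change}
\newtheorem{Tm}{\normalfont\scshape Theorem}[section]
\newtheorem{Pp}[Tm]{\normalfont\scshape Proposition}
\newtheorem{Lm}[Tm]{\normalfont\scshape Lemma}
\newtheorem{Cr}[Tm]{\normalfont\scshape Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{Df}[Tm]{\normalfont\scshape Definition}
\newtheorem{Ex}[Tm]{\normalfont\scshape Example}
\newtheorem{Rm}[Tm]{\normalfont\scshape Remark}
\newenvironment{Pf}{\par{\scshape Proof}\ }{\hspace*{\fill}{\scshape QED}\par\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\pd}{\partial}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
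\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\maketitle

\begin{abstract}
Van der Laan attaches a commutative Hopf algebra to each 1-reduced
operad, and expresses its group of characters and the Lie algebra of
its dual through the operad. It is shown here that this Lie algebra is
free when the operad is free, so that the Hopf algebra is a shuffle
algebra and the group is free pro-unipotent. The same is proved for
the Connes-Kreimer Hopf algebras of divergent graphs of massless
$\varphi^3$ theory, $\varphi^4$ theory and quantum electrodynamics,
overlapping divergences included. As ungraded Hopf algebras, these
three and the Hopf algebra of rooted trees are all isomorphic to the
Hopf algebra of one free operad.
\end{abstract}

\section{Introduction}

Van der Laan \cite{vdL} constructs from a 1-reduced operad $P$ a Hopf
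algebra $\bar H_P$, a group $\bar G_P$ and a Lie algebra $\bar L_P$.
His main theorem says that $\bar G_P$ is the character group of
$\bar H_P$ and that $U(\bar L_P)$ is its dual. He applies this to a
free operad, which he relates to the Hopf algebra $\cH_R$ of rooted
trees, and to an operad $\Gamma_{PI}$ of Feynman graphs. This gives
formulae for the bracket and the group law, but does not say which Lie
algebras and groups occur. The present paper determines them for free
operads, and for the divergent graphs of three field theories. They
are free.

For $\cH_R$ this conclusion is due to Foissy \cite{Foissy}, after
Broadhurst-Kreimer \cite{BK}, and Chapoton \cite{Chapoton} proves that
every free pre-Lie algebra is a free Lie algebra. These results do not
apply to operads, since Burgunder, Delcroix-Oger and Manchon
\cite{BDM} show that a non-trivial operad is never free as a pre-Lie
algebra. For graphs, Kreimer \cite{Kreimer} resolves overlapping
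divergences into sums of decorated rooted trees. This places the Hopf
algebra of graphs inside a cofree one, and so presents its Lie algebra
as a quotient of a free Lie algebra. It does not exclude relations:
the Hopf algebra of formal diffeomorphisms also embeds in $\cH_R$, and
its Lie algebra is not free. To our knowledge Theorems
\ref{Tm:operad} and \ref{Tm:graphs} below are new.

Section \ref{Sec:forests} proves two vanishing theorems for complexes
of forests. These complexes are variants of the complexes of directed
trees of Kozlov \cite{Kozlov}, and include the cycle-free chessboard
complexes of Ault and Fiedorowicz (cf.\ Vre\'cica-\v Zivaljevi\'c
\cite{VZ}). The main point is that two inputs at each node suffice to
concentrate the cohomology in one degree.

Section \ref{Sec:operads} deduces that $\bar L_P$ is a free Lie
algebra and $\bar H_P$ a shuffle algebra for every free 1-reduced
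operad $P$ of finite type. For arbitrary $P$, it follows that a free
resolution of $P$ gives a free resolution of $\bar L_P$.

Section \ref{Sec:graphs} proves that the Hopf algebras of divergent
graphs of massless $\varphi^3$ theory, $\varphi^4$ theory and quantum
electrodynamics are shuffle algebras. The first of these arises from
$\bar H_{\Gamma_{PI}}$ by keeping only the superficially divergent
graphs and erasing bivalent vertices. Remark \ref{Rm:sharp} shows that
the theorem is false if either step is left out. Among the
consequences are the number of primitive elements at each loop order,
a Hochschild 1-cocycle for every primitive element, and the
isomorphisms announced in the abstract.

\section{Preliminaries}

The ground field $k$ has characteristic 0. Hence coinvariants under a
finite group form an exact functor, and we identify them with
invariants. Duals of graded spaces are graded duals.

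\subsection{Operads}

We refer to Loday-Vallette \cite{LV} for operads. An operad $P$ is
\textbf{1-reduced} if $P(0)=0$ and $P(1)=k$, and of \textbf{finite
type} if each $P(n)$ has finite dimension. Put $\bar L_P=
\bigoplus_{n\geq2}P(n)_{S_n}$, with $P(n)$ in degree $n-1$ and
bracket
\[
[p,q]=\sum_i p\circ_iq-\sum_j q\circ_jp .
\]
Let $\bar G_P$ be the group of series $\id+\sum_{n\geq2}p_n$, with
$p_n\in P(n)_{S_n}$, under substitution. Let $\bar H_P$ be the
symmetric algebra on $\bar L_P^*$, with the coproduct dual to
composition in $P$.

\begin{Tm}[Van der Laan \cite{vdL}]\label{Tm:vdL}
If $P$ is 1-reduced and of finite type, then $\bar H_P$ is a
commutative graded connected Hopf algebra with dual $U(\bar L_P)$ and
character group $\bar G_P$.
\end{Tm}

For a non-symmetric operad $P$ the same formulae without coinvariants
define $L_P$ and $G_P$, and a Hopf algebra structure $H_P$ on the
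tensor algebra of $L_P^*$. If $P'(n)=P(n)\otimes kS_n$ is the
associated operad, then $L_P=\bar L_{P'}$ and $G_P=\bar G_{P'}$, and
$\bar H_{P'}$ is the largest commutative quotient of $H_P$.

\subsection{Shuffle algebras}

The \textbf{shuffle algebra} $\Sh(W)=\bigoplus_{n\geq0}W^{\otimes n}$
carries the shuffle product and the deconcatenation coproduct. It is
the cofree connected coalgebra on $W$, and $W$ is its space of
primitive elements. For $W$ positively graded of finite type, its
characters are the exponentials of formal Lie series in $W^*$. They
form the \textbf{free pro-unipotent group} on $W^*$.

Write $C(L)=\Lambda L^*$ for the Chevalley-Eilenberg complex of a
positively graded Lie algebra of finite type, and $H^p(L)$ for its
cohomology. The following criterion is standard.

\begin{Lm}\label{Lm:criterion}
Let $H$ be a commutative graded connected Hopf algebra of finite type,
and let $L$ be the Lie algebra of primitive elements of $H^*$. The
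following are equivalent.
\begin{enumerate}
\item $H^2(L)=0$.
\item $L$ is a free Lie algebra.
\item $H\cong\Sh(W)$ as graded Hopf algebras, where $W$ is the space
of primitive elements of $H$.
\end{enumerate}
If they hold, then
\begin{equation}\label{Eq:count}
\sum_{n\geq1}\dim(W_n)\,t^n=1-\prod_{n\geq1}(1-t^n)^{\dim L_n}.
\end{equation}
\end{Lm}
\begin{Pf}
Let $F$ be the free Lie algebra on a graded complement of $[L,L]$.
Then $L=F/R$ with $R\subset[F,F]$, and Hopf's formula gives
$H^2(L)^*=R/[F,R]$. The lowest non-zero component of $R$ would survive
in this quotient. So (i) implies $L=F$, and conversely $H^2$ vanishes
on free Lie algebras. By Milnor-Moore \cite{MM} we have $H^*=U(L)$,
and shuffle algebras are the duals of the enveloping algebras of free
Lie algebras. This gives the equivalence with (iii). Formula
(\ref{Eq:count}) compares the Hilbert series of $\Sh(W)$ and $U(L)$.
\end{Pf}

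\subsection{Graphs}

A graph has finitely many vertices and half-edges, and each half-edge
is attached to a vertex. Some half-edges are paired into edges, and
the others are the legs. Self-loops and multiple edges are allowed.
Legs are not numbered. A \textbf{subgraph} consists of a set of edges,
their end vertices, and all half-edges at these vertices. A graph is
\textbf{1PI} if it is connected, has an edge, and has no bridge.

For a set $A$ of vertices of a graph $\eta$, let $\eta[A]$ be the
graph formed by $A$ and all edges with both ends in $A$, and let
$\pd A$ be the set of its legs. Write $e(A,B)$ for the number of edges
between disjoint sets $A$ and $B$. Counting edges and legs gives, for
arbitrary $A$ and $B$,
\begin{align}
|\pd A|+|\pd B|&=|\pd(A\cap B)|+|\pd(A\cup B)|
 +2e(A\setminus B,B\setminus A),\label{Eq:sub}\\
|\pd A|+|\pd B|&\geq|\pd(A\setminus B)|+|\pd(B\setminus A)|.
\label{Eq:posi}
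\end{align}

\section{Complexes of forests}\label{Sec:forests}

\subsection{Deletion and contraction}

\begin{Df}
A \textbf{system} $X$ consists of a non-empty finite set of
\textbf{nodes} and finite sets of \textbf{slots} and
\textbf{gluings}. Each slot is owned by a node, and is either
\textbf{simple} or \textbf{linear}. Each gluing $g$ goes from a node
$i(g)$ to a slot owned by another node. A slot is \textbf{open} to a
node if there is at least one gluing from the node to the slot.

A \textbf{forest} of $X$ is a set $F$ of gluings, together with a
total order on the gluings of $F$ into each linear slot, such that
\begin{enumerate}
\item at most one gluing of $F$ starts at each node;
\item at most one gluing of $F$ goes to each simple slot;
\item the arrows from $i(g)$ to the owner of the slot of $g$, for
$g\in F$, form no cycle.
\end{enumerate}
The \textbf{roots} of $F$ are the nodes at which no gluing of $F$
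starts.

Let $K^p(X)$ be spanned by the pairs $(F,\omega)$, where $F$ is a
forest with $p$ roots and $\omega=i_1\wedge\ldots\wedge i_p$ lists the
roots. Reordering them multiplies the pair by the sign of the
permutation. The formula
\[
\delta(F,\omega)=\sum_{g\in F}\,(F-g,\ i(g)\wedge\omega)
\]
makes $K(X)$ a cochain complex, with cohomology $H^p(X)$. Call $X$
\textbf{concentrated} if $H^p(X)=0$ for $p\geq2$. A system with one
node is concentrated.
\end{Df}

Let $g$ be a gluing from $j$ to a slot $s$ owned by $v$. The
\textbf{deletion} $X-g$ is the system without $g$. The
\textbf{contraction} $X/g$ is formed in three steps. First discard the
node $j$, the gluings from $j$, and the gluings from $v$ to slots of
$j$. Then give the slots of $j$ to $v$. Finally, if $s$ is simple,
discard it with its gluings, and if $s$ is linear, replace it by two
linear slots, each with a copy of the remaining gluings into $s$.

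The next lemma is the usual sequence of deletion and link, which is
applied to cycle-free chessboard complexes in \cite{VZ}.

\begin{Lm}\label{Lm:delete}
If $X/g$ is concentrated, then $H^p(X-g)\longrightarrow H^p(X)$ is
surjective for $p\geq2$.
\end{Lm}
\begin{Pf}
The forests of $X$ that contain $g$ correspond to the forests of
$X/g$, with the same roots. If $s$ is linear, its two copies hold the
gluings before $g$ and after $g$. This gives an exact sequence of
complexes
\[
0\longrightarrow K(X-g)\longrightarrow K(X)\longrightarrow K(X/g)
\longrightarrow0 ,
\]
and the claim follows from the long exact sequence.
\end{Pf}

Let $u$ be a node of a system $X$ with at least two nodes. Let $X_0$
be obtained by deleting all gluings from $u$ and all gluings into
slots of $u$, and let $X'$ be $X_0$ without $u$ and its slots. Then
$\iota(F,\omega)=(F,u\wedge\omega)$ defines isomorphisms
$K^{p-1}(X')\longrightarrow K^p(X_0)$, and
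$\delta\iota=-\iota\delta$.

\begin{Lm}\label{Lm:homotopy}
Suppose that $h:K(X')\longrightarrow K(X)$ is linear of degree 0, and
that $\delta h-h\delta=c\,\iota$ for some $c\neq0$ in $k$. Then
$H^p(X_0)\longrightarrow H^p(X)$ is zero for all $p$.
\end{Lm}
\begin{Pf}
A cocycle of $K(X_0)$ has the form $\iota z$ with $\delta z=0$, and
then $\iota z=\delta(c^{-1}hz)$.
\end{Pf}

\subsection{Simple slots}

Call a slot \textbf{universal} if it is simple and open to every node
other than its owner.

\begin{Tm}\label{Tm:simple}
Let $X$ be a system in which every node owns a universal slot, and at
most one node owns fewer than two. Then $X$ is concentrated.
\end{Tm}
\begin{Pf}
We use induction on the number $n$ of nodes, and may assume $n\geq2$.
The hypothesis is stable under contraction. Indeed, after contracting
a gluing from $j$ to a slot of $v$, the node $v$ owns at least as many
universal slots as $j$ did, and the other nodes keep theirs.

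Let $u$ be the node with only one universal slot if there is such a
node, and any node otherwise. Choose one universal slot $\sigma$ of
$u$, and two universal slots of every other node. For each chosen slot
$s$ and each node $i$ other than its owner, choose one gluing $(i,s)$.
Delete the other gluings one at a time. Every system met on the way
satisfies the hypothesis, so its contractions are concentrated by
induction. By Lemma \ref{Lm:delete} we may therefore assume that $X$
has only the chosen slots and gluings.

Now pass from $X$ to $X_0$. First delete the gluings $(j,\sigma)$ one
at a time. At each step the contraction has two universal slots at
every node, because $u$ receives those of $j$. Then delete the gluings
$(u,s)$ one at a time. At each step the contraction has one universal
slot at the owner of $s$, and two at every other node. All these
contractions are concentrated by induction. Hence
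$H^p(X_0)\longrightarrow H^p(X)$ is surjective for $p\geq2$, and it
remains to find a map $h$ as in Lemma \ref{Lm:homotopy}.

View a forest $F$ of $X'$ as a union of trees with three kinds of
edges: the vacant slots, the gluings, and one edge below each root.
Let $h(F,\omega)$ be the sum, over all these edges, of the result of
placing $u$ on the edge. Explicitly, the terms are
\[
\begin{array}{ll}
(F+(u,s),\ \omega)&\text{for a vacant slot }s,\\[2pt]
(F-(i,s)+(u,s)+(i,\sigma),\ \omega)&\text{for a gluing }(i,s)\in F,\\[2pt]
(F+(j,\sigma),\ \omega_j)&\text{for a root }j,
\end{array}
\]
where $\omega_j$ is $\omega$ with $j$ replaced by $u$.

Compare $\delta h(F,\omega)$ with $h\delta(F,\omega)$. The terms in
which a gluing of $F$ is removed and $u$ is placed on a different edge
of $F$ occur in both, with the same sign. Placing $u$ on a gluing
$g=(i,s)$ and removing one of the two new gluings gives
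\[
(F-g+(u,s),\ i\wedge\omega)+(F-g+(i,\sigma),\ u\wedge\omega).
\]
These are the terms of $h\delta(F,\omega)$ in which $g$ is removed and
$u$ is placed on the new vacant slot $s$ or below the new root $i$.
This accounts for all of $h\delta(F,\omega)$.

The remaining terms of $\delta h(F,\omega)$ are $(F,u\wedge\omega)$
for each vacant slot, and $(F,j\wedge\omega_j)=-(F,u\wedge\omega)$ for
each root $j$. There are $2(n-1)-|F|$ vacant slots and $n-1-|F|$
roots. Thus
\[
\delta h-h\delta=(n-1)\,\iota ,
\]
and Lemma \ref{Lm:homotopy} applies.
\end{Pf}

\begin{Rm}
The map $c^{-1}h$ plays the part that the natural growth operator,
divided by the degree, plays for rooted trees in \cite{BK} and
\cite{Foissy}. One universal slot at each node is not enough. For
three nodes with one slot each, and one gluing from each node to each
slot of another, the forests form two disjoint circles \cite{VZ}, so
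that $H^2\neq0$.
\end{Rm}

\subsection{Linear slots}

Suppose that the nodes of $X$ are divided into two classes $I_1$ and
$I_2$, possibly empty, and that all gluings from nodes of $I_2$ go to
linear slots. Call a node $r$ a \textbf{host} if for every
$i\in I_2\setminus\{r\}$ it owns a linear slot open to $i$. Hosts
correspond to the complete sources of Kozlov \cite{Kozlov}.

\begin{Tm}\label{Tm:linear}
Assume that there is a host, and that every node of $I_1$ is a host
and owns two simple slots that are open to all other nodes of $I_1$.
Then $X$ is concentrated.
\end{Tm}
\begin{Pf}
Use induction on the number $n$ of nodes. If $I_2$ is empty, apply
Theorem \ref{Tm:simple}. Otherwise, for $n\geq2$, there are a node
$u\in I_2$ and a host $r\neq u$. Indeed, take $r\in I_1$ if possible,
and if $I_1$ is empty take any host and any other node.

Delete the gluings into slots of $u$ one at a time. If such a gluing
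starts at $j$, its contraction satisfies the hypothesis: the surviving
nodes of $I_1$ keep their slots, and a host is given by $r$ if
$j\neq r$ and by $u$ if $j=r$. Then delete the gluings from $u$ one at
a time. Each of these goes to a linear slot, which the contraction
doubles, so the hypothesis holds again. By induction and Lemma
\ref{Lm:delete}, the map $H^p(X_0)\longrightarrow H^p(X)$ is
surjective for $p\geq2$.

Choose a gluing $g$ from $u$ to a linear slot of $r$. For a forest $F$
of $X'$ put $h(F,\omega)=(F+g,\omega)$, with $g$ last in its slot.
Then $\delta h-h\delta=\iota$, and Lemma \ref{Lm:homotopy} finishes
the proof.
\end{Pf}

\section{Free operads}\label{Sec:operads}

\subsection{The Lie algebra of a free operad}

\begin{Tm}\label{Tm:operad}
Let $P$ be 1-reduced and of finite type.
\begin{enumerate}
\item If $P$ is a free operad, then $\bar L_P$ is a free Lie algebra,
$\bar H_P$ is a shuffle algebra, and $\bar G_P$ is a free
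pro-unipotent group.
\item If $P$ is a free non-symmetric operad, then $L_P$ is a free Lie
algebra, the largest commutative quotient of $H_P$ is a shuffle
algebra, and $G_P$ is a free pro-unipotent group.
\end{enumerate}
\end{Tm}
\begin{Pf}
Part (ii) is part (i) for the free operad $P'$. To prove (i), let $P$
be free on a collection $E$, so that $E(0)=E(1)=0$. For
$a=(a_1,\ldots,a_n)$ with all $a_i\geq2$, define a system $X_a$ with
nodes $1,\ldots,n$. Node $i$ owns $a_i$ numbered simple slots, and
there is one gluing from each node to each slot of every other node.

The space $\bar L_P$ is spanned by rooted trees with unnumbered leaves
and vertices decorated by $E$. So $\Lambda^p\bar L_P$ is spanned by
unions of $p$ such trees, ordered up to sign. Numbering the vertices,
and the inputs at each vertex, turns the underlying union of trees
into a forest of some $X_a$. The Chevalley-Eilenberg boundary is the
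sum over all ways to graft the root of one tree on a leaf of another,
that is, to add one gluing. Up to an overall sign in each degree its
transpose is $\delta$. Dividing out the choice of numbering, we obtain
\begin{equation}\label{Eq:CE}
C^{\geq1}(\bar L_P)\cong\bigoplus_{n\geq1}\Big(\bigoplus_{a}
K(X_a)\otimes_{S_{a_1}\times\ldots\times S_{a_n}}
\big(E(a_1)^*\otimes\ldots\otimes E(a_n)^*\big)\Big)_{S_n}.
\end{equation}
Each $X_a$ is concentrated by Theorem \ref{Tm:simple}, and
coinvariants are exact. Hence $H^p(\bar L_P)=0$ for $p\geq2$. Now
apply Lemma \ref{Lm:criterion} and Theorem \ref{Tm:vdL}.
\end{Pf}

Let $P$ be any 1-reduced operad of finite type. A \textbf{free
resolution} of $P$ is a quasi-isomorphism $Q\longrightarrow P$ from a
1-reduced dg operad of finite type that is free as a graded operad.
The cobar construction on the bar construction of $P$ is one
\cite{LV}.

\begin{Cr}
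If $Q\longrightarrow P$ is a free resolution, then $\bar L_Q$ is free
as a graded Lie algebra and $\bar L_Q\longrightarrow\bar L_P$ is a
quasi-isomorphism. The Lie algebra homology of $\bar L_P$ in degree
$p+1$ is the homology in degree $p$ of the complex
$\bar L_Q/[\bar L_Q,\bar L_Q]$.
\end{Cr}
\begin{Pf}
The map is a quasi-isomorphism because coinvariants are exact. If $E$
has a homological grading, Formula (\ref{Eq:CE}) holds with Koszul
signs in the action of $S_n$, and the argument with Hopf's formula is
unchanged. So $\bar L_Q$ is free. The reduced Chevalley-Eilenberg
double complex of $\bar L_Q$ has finite dimension in each degree of
the grading by arity. Its two spectral sequences degenerate, one by
the quasi-isomorphism and the other by freeness, and this gives the
last statement.
\end{Pf}

\subsection{Examples}

\begin{Ex}
Let $P$ be free on one commutative binary operation. Then $\bar L_P$
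is spanned by non-planar binary trees, and has dimensions
$1,1,2,3,6,11,\ldots$ By Formula (\ref{Eq:count}) it has
$1,1,1,1,1,3,\ldots$ free generators in degrees $1,2,3,\ldots$ The Lie
algebra thus needs more generators than the operad.
\end{Ex}

\begin{Ex}
The operads $\mathrm{Lie}$ and $\mathrm{PreLie}$ are free as
non-symmetric operads (Salvatore-Tauraso \cite{ST}, Bergeron-Livernet
\cite{BL}). So $G_{\mathrm{Lie}}$ and $G_{\mathrm{PreLie}}$ are free
pro-unipotent groups. The first of these is described in \cite{vdL} as
a group of series indexed by permutations.
\end{Ex}

\begin{Rm}
Theorem \ref{Tm:operad} does not decide whether the non-commutative
Hopf algebra $H_P$ of a free non-symmetric operad is itself cofree.
\end{Rm}

\section{Hopf algebras of graphs}\label{Sec:graphs}

Insertion of Feynman graphs differs from composition in a free operad
in two ways. An edge can hold any number of self-energy graphs, and
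divergent subgraphs can overlap. Linear slots take care of the first
difference, and a filtration removes the second.

\subsection{Divergent graphs}

Let $\cT$ be one of the theories $\varphi^3$, $\varphi^4$ and QED, and
let $d=3,4,3$ respectively. In a graph of $\cT$ every vertex has $d$
half-edges. In the scalar theories all half-edges have the same type.
In QED each vertex has a photon, an incoming fermion and an outgoing
fermion half-edge, and an edge joins two photon half-edges or an
incoming and an outgoing one. Isomorphisms preserve types.

\begin{Df}
A \textbf{self-energy graph} is a 1PI graph of $\cT$ with two legs. A
\textbf{vertex graph} is a 1PI graph of $\cT$ whose legs agree in
number and type with the half-edges of a vertex. Both kinds are called
\textbf{divergent}. If $\zeta$ is a vertex-disjoint union of proper
divergent subgraphs of a divergent graph $\eta$, form $\eta/\zeta$ by
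shrinking each component to a vertex and erasing the bivalent vertices
that result.

Let $V$ be the space spanned by the isomorphism classes of divergent
graphs, graded by loop number. The Hopf algebra $\cH(\cT)$ is the
symmetric algebra on $V$ with
\[
\Delta(\eta)=\eta\otimes1+1\otimes\eta+
\sum_\zeta\eta/\zeta\otimes\zeta ,
\]
where $\zeta$ runs over the non-empty unions just described
(Connes-Kreimer \cite{CKI,CKII}, Van Suijlekom \cite{vS}). There are
no mass vertices and no external structures. Let $\cL(\cT)=V^*$ be the
Lie algebra of primitive elements of the dual.
\end{Df}

Up to sign, the differential of $C(\cL(\cT))=\Lambda V$ is
\begin{equation}\label{Eq:diff}
\delta(\eta_1\wedge\ldots\wedge\eta_p)=\sum_{j=1}^p\ \sum_{\zeta}\
\zeta\wedge\eta_1\wedge\ldots\wedge\eta_j/\zeta\wedge\ldots\wedge\eta_p,
\end{equation}
where $\zeta$ runs over the proper divergent subgraphs of $\eta_j$.

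\subsection{Skeletons}

In a divergent graph every non-empty set $A$ of vertices has
$|\pd A|\geq2$. In particular a self-energy subgraph contains all
edges between its vertices. In QED its legs are two photons, or an
incoming and an outgoing fermion.

A \textbf{skeleton} is a divergent graph without proper self-energy
subgraphs. A \textbf{dressing} of a graph replaces each edge by a
chain of zero or more self-energy graphs of the appropriate type. The
next lemma is the classical skeleton expansion, in the form that we
need.

\begin{Lm}\label{Lm:skeleton}
\begin{enumerate}
\item In a skeleton, $|\pd A|\geq d$ for every non-empty proper set
$A$ of vertices. A graph of $\cT$ with at least two vertices and the
legs of a vertex is a skeleton if and only if $|\pd A|\geq d$ for all
non-empty $A$.
\item Let $\eta$ be a dressing of a skeleton $\eta_0$. Every proper
self-energy subgraph of $\eta$ lies in one of the inserted graphs. If
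$\eta_0$ is a vertex graph, every proper vertex subgraph of $\eta$
either lies in one of the inserted graphs or is the dressing of a
proper vertex subgraph of $\eta_0$.
\item Every divergent graph is a dressing of a skeleton in exactly one
way.
\end{enumerate}
\end{Lm}
\begin{Pf}
(i) Suppose that $A$ is a minimal non-empty proper set with
$|\pd A|<d$. Then $|\pd A|=2$, since $|\pd A|$ is even if $d=4$. If
$A=A_1\sqcup A_2$ with non-empty parts and $e(A_1,A_2)\leq1$, then
$|\pd A_1|+|\pd A_2|\leq4$, against minimality. As $d>2$, the graph
$\eta[A]$ has an edge. So it is a proper self-energy subgraph, which
is impossible. Conversely, if there are $d$ legs and $|\pd A|\geq d$
for all non-empty $A$, then the two parts of any partition of the
vertices are joined by at least $d/2>1$ edges. So the graph is 1PI,
and it has no subgraph with two legs.

(ii) Let $\zeta$ be a divergent subgraph that lies in no inserted
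graph. A 1PI subgraph of a chain lies in one member of the chain, so
the set $A$ of vertices of $\eta_0$ in $\zeta$ is non-empty. Form
$\pd A$ in $\eta_0$. Each half-edge in $\pd A$ is a leg of $\zeta$,
since otherwise it would belong to a bridge. If $\zeta$ has no other
legs, then it is the dressing of $\eta_0[A]$. When $\zeta$ is a
self-energy graph, (i) forces $A$ to contain all vertices and $\pd A$
to contain both legs, so $\zeta=\eta$. When $\zeta$ and $\eta_0$ are
vertex graphs, $|\pd A|\geq d$ shows that $\zeta$ has no other legs.

(iii) Let $A$ and $B$ be the vertex sets of two self-energy subgraphs,
and suppose that they are neither disjoint nor nested. By
(\ref{Eq:sub}) and (\ref{Eq:posi}) we have
$|\pd(A\cap B)|=|\pd(A\setminus B)|=2$. So exactly one edge joins
$A\cap B$ to $A\setminus B$, and it is a bridge of $\eta[A]$. This
contradiction shows that the maximal proper self-energy subgraphs are
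disjoint. Contracting them gives a graph $\eta_0$ of which $\eta$ is a
dressing. It is a skeleton, because the dressing of a proper
self-energy subgraph of $\eta_0$ would lie in no maximal one.
Uniqueness follows from (ii).
\end{Pf}

\subsection{Overlapping divergences}

Let $G$ be a $d$-edge-connected graph without legs. A set $A$ of
vertices is \textbf{tight} if $|\pd A|=d$. Two sets $A$ and $B$
\textbf{cross} if the four \textbf{corners} $A\cap B$,
$A\setminus B$, $B\setminus A$ and $(A\cup B)^c$ are non-empty. The
first and last corner are opposite, and so are the other two. A tight
set is \textbf{crossed} if it crosses some tight set. Write $G/C$ for
$G$ with the set $C$ shrunk to a vertex. The following facts belong to
the theory of minimal cuts (cf.\ Dinitz-Karzanov-Lomonosov
\cite{DKL}).

\begin{Lm}\label{Lm:cuts}
\begin{enumerate}
\item If two tight sets cross, their corners are tight and no edge
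joins opposite corners.
\item Let $C\subsetneq A$ be tight. Then $A$ is crossed in $G$ if and
only if its image is crossed in $G/C$.
\end{enumerate}
\end{Lm}
\begin{Pf}
For (i), apply (\ref{Eq:sub}) to $A,B$ and to $A,B^c$.

For (ii), a tight set of $G/C$ that crosses the image of $A$ lifts to
one that crosses $A$. Conversely let a tight set $B$ cross $A$. If $B$
contains $C$ or is disjoint from it, then $B$ descends to $G/C$.
Otherwise $B$ crosses $C$. After replacing $B$ by $B^c$ if necessary,
$A\setminus(B\cup C)$ is non-empty. Then $B\cup C$ is tight by (i),
crosses $A$, and descends to $G/C$.
\end{Pf}

For a vertex skeleton $\eta$, let $\hat\eta$ be obtained by joining
all legs to one new vertex. By Lemma \ref{Lm:skeleton}(i) this graph
is $d$-edge-connected, and every vertex subgraph of $\eta$ has the
form $\eta[A]$ with $A$ tight. The same lemma shows that $\zeta$ and
$\eta/\zeta$ are vertex skeletons for every proper vertex subgraph
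$\zeta$. Let $N(\eta)$ be the set of proper vertex subgraphs whose
vertex set is not crossed in $\hat\eta$.

\begin{Lm}\label{Lm:insert}
Let $\eta$ and $\zeta$ be vertex skeletons, and let $v$ be a vertex of
$\eta$. For a type-preserving bijection $b$ from the legs of $\zeta$
to the half-edges at $v$, let $\theta=\eta\circ_b\zeta$ be the result
of replacing $v$ by $\zeta$.
\begin{enumerate}
\item The graph $\theta$ is a vertex skeleton.
\item The proper vertex subgraphs of $\theta$ that differ from $\zeta$
and do not cross it correspond to the proper vertex subgraphs of
$\eta$ and of $\zeta$. This correspondence restricts to a bijection
$N(\theta)\setminus\{\zeta\}\cong N(\eta)\sqcup N(\zeta)$.
\item There is a choice of $b$ for which $\zeta\in N(\theta)$.
\end{enumerate}
\end{Lm}
\begin{Pf}
Let $C$ be the vertex set of $\zeta$ in $\hat\theta$. Then
$\hat\theta/C=\hat\eta$ and $\hat\theta/C^c=\hat\zeta$.

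(i) Let $B$ be a non-empty proper set of vertices of $\hat\theta$. If
$B$ does not cross $C$, it defines a cut of $\hat\eta$ or
$\hat\zeta$, so $|\pd B|\geq d$. If it crosses $C$, then $B\cap C$ and
$B\cup C$ do not, and (\ref{Eq:sub}) gives $|\pd B|+d\geq2d$.

(ii) The vertex set $A$ of such a subgraph satisfies $C\subsetneq A$,
or $C\subsetneq A^c$, or $C^c\subsetneq A^c$. The first two cases give
the proper vertex subgraphs of $\eta$, and the third gives those of
$\zeta$. In each case Lemma \ref{Lm:cuts}(ii) shows that being crossed
is preserved. Finally, no member of $N(\theta)$ crosses $C$.

(iii) Call a partition of $C$ or of $C^c$ into two tight sets a
splitting. Its parts are joined by $d/2$ edges, so each part meets
$d/2$ of the edges between $C$ and $C^c$. A tight set that crosses $C$
gives splittings of both $C$ and $C^c$, by Lemma \ref{Lm:cuts}(i). For
$d=3$ there are no splittings, and any $b$ will do.

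For $d=4$ a splitting divides the four edges between $C$ and $C^c$
into two pairs. All splittings of one side give the same pairing.
Otherwise there would be crossing parts $A$ and $A'$ of two
splittings, and one of the four edges would join $A\cap A'$ to the
opposite corner. A tight set that crosses $C$ gives the same pairing
on both sides, again because no edge joins opposite corners. Now the
splittings of $C$ depend only on $\zeta$, and those of $C^c$ only on
$\eta$ and $v$. If one side has no splitting, any $b$ will do. If both
have one, choose $b$ so that it does not match the two pairings.
\end{Pf}

\begin{Df}
The \textbf{weight} of a self-energy graph is $w(\eta)=0$. The weight
of a vertex graph $\eta$ with skeleton $\eta_0$ is
$w(\eta)=1+|N(\eta_0)|$. A proper divergent subgraph of a divergent
graph $\eta$ is \textbf{regular} if it is a self-energy graph, or if
$\eta$ is a vertex graph and it is the dressing of a member of
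$N(\eta_0)$.
\end{Df}

\begin{Lm}\label{Lm:weight}
For every proper divergent subgraph $\zeta$ of a divergent graph
$\eta$,
\[
w(\zeta)+w(\eta/\zeta)\geq w(\eta),
\]
with equality if and only if $\zeta$ is regular.
\end{Lm}
\begin{Pf}
Suppose that $\eta$ is a self-energy graph, or that $\zeta$ lies in
one of the graphs inserted in $\eta_0$. Then $w(\eta/\zeta)=w(\eta)$,
in the second case because the skeleton does not change. So equality
holds exactly when $w(\zeta)=0$, that is, when $\zeta$ is a
self-energy graph.

By Lemma \ref{Lm:skeleton}(ii), in the remaining case $\eta$ is a
vertex graph and $\zeta$ is the dressing of a proper vertex subgraph
$\zeta_0$ of $\eta_0$. The skeletons of $\zeta$ and $\eta/\zeta$ are
$\zeta_0$ and $\eta_0/\zeta_0$. Lemma \ref{Lm:insert}(ii) gives
\[
w(\zeta)+w(\eta/\zeta)=2+|N(\eta_0)\setminus\{\zeta_0\}| .
\]
This is $w(\eta)$ if $\zeta_0\in N(\eta_0)$, and $w(\eta)+1$
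otherwise.
\end{Pf}

\subsection{The Lie algebra of graphs}

By Lemma \ref{Lm:weight}, the wedge products of total weight at least
$m$ span a subcomplex of $\Lambda V$. This filtration is finite at
each loop order. The associated graded complex
$\mathrm{gr}\,\Lambda V$ has the differential (\ref{Eq:diff}), with
the sum restricted to regular subgraphs.

\begin{Df}
A \textbf{piece} is a self-energy skeleton, or a vertex skeleton
$\eta$ with $N(\eta)$ empty. A non-empty finite family
$\pi=(\pi_i)_{i\in I}$ of pieces defines a system $X_\pi$ with set of
nodes $I$. Let $I_1$ index the vertex pieces and $I_2$ the self-energy
pieces.
\begin{enumerate}
\item The simple slots of $j\in I_1$ are the vertices of $\pi_j$. The
gluings from $i\in I_1\setminus\{j\}$ to such a slot are the
type-preserving bijections $b$ for which
$\pi_i\in N(\pi_j\circ_b\pi_i)$.
\item The linear slots of $j\in I$ are the edges of $\pi_j$, each with
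a chosen direction. The gluings from $i\in I_2\setminus\{j\}$ to such
a slot are the ways to join the two legs of $\pi_i$ to the two halves
of the edge, compatibly with types.
\end{enumerate}
There are no other slots or gluings. The automorphism group
$\Aut(\pi)$ of the disjoint union of the pieces acts on the complex
$K(X_\pi)$. An automorphism that reverses the chosen direction of an
edge also reverses the order in that slot.
\end{Df}

\begin{Pp}\label{Pp:gr}
There is an isomorphism of complexes
\[
\mathrm{gr}\,\Lambda^{\geq1}V\cong\bigoplus_\pi K(X_\pi)_{\Aut(\pi)},
\]
where $\pi$ runs over the non-empty finite families of pieces up to
isomorphism.
\end{Pp}
\begin{Pf}
A forest $F$ of $X_\pi$ defines a graph $\eta_F$. First perform the
gluings into simple slots. The edges of the result are the edges of
the pieces. Then insert the self-energy pieces into these edges, in
the prescribed orders. The graph $\eta_F$ has one divergent component
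$\eta_i$ for each root $i$. Each $g\in F$ determines a proper
divergent subgraph $\zeta_g$, built from $i(g)$ and its descendants.

We claim that the $\zeta_g$ are exactly the regular subgraphs. For
self-energy subgraphs this follows from Lemma \ref{Lm:skeleton}(ii),
by induction on the number of pieces. The skeleton of a vertex
component is the graph $\theta$ glued from its vertex pieces, by Lemma
\ref{Lm:insert}(i). Consider more generally a tree of vertex pieces
glued by arbitrary type-preserving bijections. Undo the gluings one at
a time, and apply Lemma \ref{Lm:insert}(ii) at each step. Since $N$ is
empty for a piece, every member of $N(\theta)$ comes from a gluing.
Undoing a given gluing last shows that its subgraph lies in
$N(\theta)$ if and only if it is not crossed in the graph made of the
two adjacent pieces. This is the condition imposed in $X_\pi$, which
proves the claim.

Conversely, every non-empty disjoint union of divergent graphs has the
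form $\eta_F$. Indeed, apply Lemma \ref{Lm:skeleton}(iii) to the
components and recursively to the inserted graphs, and cut each vertex
skeleton along the members of $N$. By Lemma \ref{Lm:insert}(ii) this
ends with pieces, and by the previous paragraph the gluings belong to
$X_\pi$. The procedure is canonical, and it recovers $\pi$ and $F$
from $\eta_F$. Therefore isomorphisms
$\eta_F\longrightarrow\eta_{F'}$ correspond to isomorphisms of the
families of pieces that carry $F$ to $F'$.

Send $(F,i_1\wedge\ldots\wedge i_p)$ to
$\eta_{i_1}\wedge\ldots\wedge\eta_{i_p}$. Both sides of the asserted
isomorphism now have one generator, up to sign, for each isomorphism
class of disjoint unions of divergent graphs. On both sides it is zero
exactly when some automorphism induces an odd permutation of the
components. So the map is bijective. Removing $g$ from $F$ replaces
the component $\eta_i$ that contains $\zeta_g$ by $\zeta_g$ and
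$\eta_i/\zeta_g$. By the claim and Formula (\ref{Eq:diff}), the map
commutes with the differentials.
\end{Pf}

\begin{Tm}\label{Tm:graphs}
Let $\cT$ be $\varphi^3$, $\varphi^4$ or QED. Then $\cL(\cT)$ is a
free Lie algebra, the graded Hopf algebra $\cH(\cT)$ is isomorphic to
the shuffle algebra on its primitive elements, and its group of
characters is free pro-unipotent.
\end{Tm}
\begin{Pf}
We check the hypothesis of Theorem \ref{Tm:linear} for $X_\pi$. A
vertex piece has at least two vertices. Each of these is open to all
other vertex pieces, by Lemma \ref{Lm:insert}(iii). In the scalar
theories every piece has an edge, and is therefore a host.

In QED a divergent graph with $m$ vertices has $m\geq2$, and it has
$m$ photon and $2m$ fermion half-edges. At most two fermion half-edges
are legs, so there is a fermion edge. There is also a photon edge,
unless $m=2$ and both photon half-edges are legs. The only such graph
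is the one-loop photon self-energy $\Pi$. Thus every piece other than
$\Pi$ is a host.

It follows that $X_\pi$ is concentrated, except possibly when $\pi$
consists of $n\geq2$ copies of $\Pi$. In that case there are no
gluings, and $K(X_\pi)_{\Aut(\pi)}=\Lambda^n(k\Pi)=0$. By Proposition
\ref{Pp:gr} and exactness of coinvariants, $\mathrm{gr}\,\Lambda V$
has no cohomology in degrees $p\geq2$. The filtration is finite at
each loop order, so $H^p(\cL(\cT))=0$ for $p\geq2$. Now apply Lemma
\ref{Lm:criterion}.
\end{Pf}

\begin{Rm}\label{Rm:sharp}
Commuting elements of a free Lie algebra are proportional, and two
graphs commute if neither can be inserted into the other. This shows
why the conventions matter. The operad $\Gamma_{PI}$ of \cite{vdL} is
spanned by 1PI graphs with bivalent and trivalent vertices and at
least two legs. In $\bar L_{\Gamma_{PI}}$ any two graphs with four
legs commute, so the convergent graphs have to be left out. Any two
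self-energy graphs without bivalent vertices commute as well, so the
bivalent vertices have to be erased. The theorem also fails for
Yang-Mills theory, where any two four-gluon graphs built from
three-gluon vertices commute.
\end{Rm}

\subsection{Primitive elements, cocycles and trees}

\begin{Cr}
Let $g_n$ be the number of isomorphism classes of divergent graphs of
$\cT$ with $n$ loops.
\begin{enumerate}
\item The dimension of the space of primitive elements of $\cH(\cT)$
at $n\geq1$ loops is the coefficient of $t^n$ in
$1-\prod_m(1-t^m)^{g_m}$.
\item For every primitive element $x$ there is a linear endomorphism
$B_x$ of $\cH(\cT)$ with $B_x(1)=x$ and
\[
\Delta B_x(y)=1\otimes B_x(y)+(B_x\otimes\id)\Delta(y).
\]
These maps can be chosen so that the elements
$B_{x_1}\cdots B_{x_m}(1)$, for $m\geq0$ and $x_i$ in a basis of the
primitive elements, form a basis of $\cH(\cT)$.
\end{enumerate}
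\end{Cr}
\begin{Pf}
Part (i) is Formula (\ref{Eq:count}). For (ii), transport to
$\cH(\cT)$ the operator on $\Sh(W)$ that puts the letter $x$ in front
of a word.
\end{Pf}

The $B_x$ are Hochschild 1-cocycles, the operators on which
Bergbauer-Kreimer \cite{BergK} base their treatment of Dyson-Schwinger
equations. They depend on the choice of an isomorphism with $\Sh(W)$,
and we do not claim that they agree with the insertion operators used
there.

\begin{Cr}
Every quotient of $\cH(\cT)$ by a graded Hopf ideal is a shuffle
algebra. In particular $\bar H_P$ is a shuffle algebra for the
suboperad $P\subset\Gamma_{PI}$ spanned by the identity and the
trivalent graphs with three legs.
\end{Cr}
\begin{Pf}
The Lie algebra of such a quotient is a subalgebra of $\cL(\cT)$, and
subalgebras of free Lie algebras are free by the theorem of Shirshov
and Witt \cite{Reutenauer}. For the second statement, send a graph
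$\eta$ to $|\Aut(\eta)|$ times the corresponding vector of the dual
basis of $V^*$. This turns the sum over insertions into the count of
subgraphs (cf.\ \cite{CKI,vdL}), and identifies $\bar L_P$ with the
subalgebra of $\cL(\varphi^3)$ spanned by the vertex graphs.
\end{Pf}

The corollary covers the usual variants in which graphs with tadpoles,
or with fermion loops of odd length, are set equal to zero.

Let $TM$ be the free operad with one fully symmetric generator in each
arity $n\geq2$. Van der Laan \cite{vdL} embeds $\cH_R$ in a completion
of $\bar H_{TM}$, compatibly with the number of vertices. If gradings
are disregarded, no completion is needed and there is an isomorphism.

\begin{Cr}
There are isomorphisms of ungraded Hopf algebras
\[
\cH(\varphi^3)\cong\cH(\varphi^4)\cong\cH(\mathrm{QED})\cong\cH_R
\cong\bar H_{TM}.
\]
\end{Cr}
\begin{Pf}
All five are shuffle algebras. This follows from Theorems
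\ref{Tm:operad} and \ref{Tm:graphs}, and for $\cH_R$ from the freeness
of the Lie algebra of rooted trees \cite{Foissy,Chapoton}. The
ungraded Hopf algebra $\Sh(W)$ depends only on $\dim W$, which is at
most countable here. It remains to find primitive elements of
arbitrarily high degree.

In $\bar H_{TM}$ take the duals of the generators. In $\cH_R$ the
unbranched trees generate a cocommutative polynomial Hopf subalgebra,
which has a primitive element in every degree. For $\varphi^3$ and
QED, remove one vertex from the prism over an $m$-gon with $m\geq4$,
taking the two $m$-gons as fermion loops in QED. For $\varphi^4$,
remove one vertex from the square of an $m$-cycle with $m\geq5$, which
gives the zig-zag graphs. The minimal cuts of these prisms and squares
only separate single vertices. So the resulting vertex graphs have no
proper divergent subgraphs, and are primitive.
\end{Pf}

\end{document}
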